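# Optimum Signal Sets under an Average Energy Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the minimum average error probability of $M$ equiprobable signals on the additive white Gaussian noise (AWGN) channel of unlimited bandwidth, when only the average $E$ of the signal energies is limited. The strong simplex conjecture, disproved by Steiner in 1994, asserted that the regular simplex is optimal for every $E$. We show that, for every sufficiently large $M$, the regular simplex is optimal if and only if $E$ is at least a threshold, and we locate this threshold to within $e^{-\sqrt M}$. We also determine the minimum error probability to within $e^{-\sqrt{ME}}/M$, for every $M$, once the total energy $ME$ exceeds an absolute constant. To this accuracy, it is attained by a regular simplex on some of the signals, with the other signals at the origin.

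## I. Introduction

Several old extremal problems for Gaussian signal sets have been solved in the past year. Mulgund [1] proved the weak simplex conjecture: among $M$ signals of *equal* energy, the regular simplex minimizes the average error probability at every signal-to-noise ratio. Uniqueness was established in [1] and independently in [2], and a stronger stochastic comparison in [3]. The propeller conjecture on Gaussian partitions was proved in [4] (see also [5]). These results leave open the signal design problem in which the energies may differ and only their average is limited. This constraint goes back to Shannon [6], and is the wideband form of the long-term power constraint.

We consider the channel
$$Y=x_J+Z,\qquad Z\sim\mathcal N(0,\mathsf I_n),\tag{1}$$
where $J$ is uniform on $\{1,\dots,M\}$ and the dimension $n$ is unrestricted. Let $\epsilon^*(M,E)$ be the minimum average error probability over all signal sets satisfying
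$$\frac1M\sum_{i=1}^M\|x_i\|^2\le E.\tag{2}$$

The claim that the regular simplex always attains $\epsilon^*(M,E)$ is known as the strong simplex conjecture [7]. Steiner [8] showed that it is false: for $M\ge7$ and small $E$, it is better to use two antipodal signals and place the others at the origin. Sun [9] improved the example by using three signals at $120^\circ$. The propeller theorem implies that Sun's set is optimal to first order as $E\to0$ with $M$ fixed. As $E\to\infty$ with $M$ fixed, the error probability is governed by the minimum distance, which the simplex maximizes.

Between these limits we know only of asymptotic expansions, such as those in [10], which cannot identify an optimal signal set. In particular, it has not been known for which energies the simplex is optimal. As noted in [1], the argument given there does not cover (2), and its comparison inequality is false for unequal thresholds.

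A regular simplex with $K$ signals and total energy $S$ has probability of correct decoding $N_K(S)/K$, where
$$N_K(S)\triangleq K\int_{-\infty}^{\infty}\phi\Big(s-\sqrt{\tfrac{S}{K-1}}\Big)\Phi(s)^{K-1}\,ds.\tag{3}$$
We prove i) that, whenever $ME$ exceeds an absolute constant,
$$\epsilon^*(M,E)=1-\frac1M\max_{2\le K\le M}N_K(ME)-\frac{\zeta}{M},\qquad 0\le\zeta\le e^{-\sqrt{ME}},\tag{4}$$
and ii) that, for all large $M$, the regular simplex is exactly optimal if and only if $E\ge E_M$. The threshold satisfies
$$\sqrt{E_M}=\sqrt{2\ln M}+\sqrt{\ln\ln M}+o(1),\tag{5}$$
$$\epsilon^*(M,E_M)=(1+o(1))\sqrt{\frac{2}{\ln M\,\ln\ln M}}.\tag{6}$$

*Proof Techniques.* The central idea comes from Yang, Caire, Durisi, and Polyanskiy [11], who refined a result of [12, Sec. 4.3.3]. They lower-bound the error probability by the average of a function of the codeword power, and bound this function by a tangent line. The optimal power distribution then has at most two mass points, one of them at the origin.

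Their function comes from the meta-converse, which is not exact for the simplex and so cannot certify its optimality. We construct a function for which the bound is exact. To do so, we extend the tilting argument of [1] to unequal variances and linearize the resulting inequality around a reference simplex.

Section II proves (4). Section III establishes the threshold, together with (5) and (6). Section IV lists the cases that remain open.

*Notation.* The standard Gaussian density, distribution function, and tail are $\phi$, $\Phi$, and $Q$. We set $r(s)\triangleq\phi(s)/\Phi(s)$ and $H(s)\triangleq s+r(s)$. The all-one vector is $\mathbf 1$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

## II. The Minimum Error Probability

A signal set is an $M$-tuple $\mathcal X=(x_1,\dots,x_M)$, with repetitions allowed. Under maximum-likelihood decoding, $M$ times its probability of correct decoding equals
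$$N(\mathcal X)\triangleq\mathbb E\Big[\max_i e^{\ell_i}\Big],\qquad \ell_i\triangleq\langle x_i,Z\rangle-\tfrac12\|x_i\|^2.\tag{7}$$
This quantity depends only on the pairwise distances. Let $N^*(M,S)$ be its maximum subject to $\sum_i\|x_i\|^2\le S$, where $S=ME$. The maximum is attained, since we may take $n=M$.

By "the regular simplex" we mean one that is centered at the origin and uses all the energy. With $K$ signals, it is congruent to $K$ orthogonal signals of energy $S/(K-1)$, which gives (3).

**Theorem 1.** There is an absolute constant $S_0$ such that, for all $M\ge2$ and $S\ge S_0$,
$$\max_{2\le K\le M}N_K(S)\le N^*(M,S)\le\max_{2\le K\le M}N_K(S)+e^{-\sqrt S}.\tag{8}$$
Furthermore, if an optimal signal set is not the regular simplex, then there is a $K<M$ such that

1. $N^*(M,S)\le N_K(S)+e^{-\sqrt S}$;
2. $K$ of its signals have energy within $e^{-\sqrt S}$ of $S/K$, and the others have total energy at most $e^{-\sqrt S}$.

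*Remark 1.* Some remainder in (8) is unavoidable. The lower bound is strict whenever a $K<M$ attains the maximum (see Section II-B).

*Proof:* See Sections II-A and II-B. ∎

A heuristic argument explains the result and introduces the main parameter. For real $K\ge 2$ and $S>0$, let
$$\sigma\triangleq\sqrt{\tfrac{S}{K-1}},\quad q\triangleq Q^{-1}(1/K),\quad y\triangleq\sigma-q,\quad \theta_K(S)\triangleq\tfrac12 q\,\phi(y),\tag{9}$$
with $\theta_K(S)\triangleq\infty$ if $y\le0$. Note that $q^2\sim2\ln K$ and that $\theta_K(S)$ is nonincreasing in $S$.

The maximum of $K$ independent standard Gaussians is close to $q$. Hence a signal of energy $v$ that competes with $K$ orthogonal signals is in error with probability about $Q(\sqrt v-q)$. The tangent to this curve at $v=\sigma^2$ passes below the point $(0,1)$ roughly when $\theta_K(S)<1$. In that case equal energies should be optimal. Otherwise it should pay to silence signals until $\theta_K(S)\approx1$. The proof below makes this precise.

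### A. Proof of the Converse Part

Very large energies are handled by the following lemma, which also fixes the constant $C_0$.

**Lemma 2.** There is an absolute constant $C_0\ge3$ such that the regular simplex is the only optimal signal set whenever $M\ge2$ and $S/(M-1)\ge C_0\ln M$.

*Proof:* See Appendix A. ∎

For the other energies, we work with the truncated quantity
$$U_b(\mathcal X)\triangleq\mathbb E\big[e^{\max\{b,\ell_1,\ell_2,\dots\}}\big]=e^b+\int_b^\infty e^t\big(1-F(t)\big)dt,\tag{10}$$
where $F$ is the distribution function of $\max_i\ell_i$. By Jensen's inequality, appending new coordinates to the signals cannot decrease $U_b$. Deleting a signal decreases $U_b$ by at most $\mathbb E[e^{\ell_i}]=1$.

The map $H$ is an increasing bijection from $\mathbb R$ onto $(0,\infty)$. Following [1], define $g$ on $(0,\infty)$ by
$$g(H(s))\triangleq\ln\Phi(s)+\tfrac12r(s)^2.\tag{11}$$

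**Lemma 3.** Let $X\sim\mathcal N(0,\mathsf G)$ with $\mathsf G\succeq\tau\mathbf 1\mathbf 1^{\mathsf T}$ and $\tau>0$. If $a_i+\nu>0$ for all $i$, then
$$\ln\mathbb P[X_i\le a_i\ \forall i]\ge\sum_i g\Big(\frac{a_i+\nu}{\sqrt{\mathsf G_{ii}}}\Big)-\frac{\nu^2}{2\tau}.\tag{12}$$

*Proof:* See Appendix B. ∎

We apply Lemma 3 around a reference simplex with $K$ signals and total energy $S'$. Let $\sigma$, $q$, $y$, and $\theta=\theta_K(S')$ be as in (9). Set $v_0\triangleq\sigma^2$, $L\triangleq\ln K$, and $\Delta\triangleq L^{3/4}$. The variables $t$ and $s$ are always related by $t=\sigma s-v_0/2$, and $s_0$ denotes the value of $s$ at $t=b$. We call $(K,S',b)$ *admissible* if
$$v_0\le C_0L,\qquad\theta\le1.2,\qquad0.6\,q\le s_0\le0.7\,q.$$
Define
$$F_0(t)\triangleq\Phi(s)^K,\qquad h_v(t)\triangleq\frac{\sigma H(s)+(v-v_0)/2}{\sqrt v}.\tag{13}$$

Consider at most $K$ signals with energies $v_i$, whose Gram matrix dominates $(v_0/K)\mathbf 1\mathbf 1^{\mathsf T}$. Use (12) with $a_i=t+v_i/2$, $\tau=v_0/K$, and $\nu=\sigma r(s)$. By (11), we obtain
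$$\ln F(t)\ge\ln F_0(t)+\sum_ig(h_{v_i}(t))-Kg(h_{v_0}(t)),\tag{14}$$
provided that all $h_{v_i}(t)$ are positive. This bound holds with equality for $K$ orthogonal signals of energy $v_0$.

The role of the error probability of a signal of energy $v$ is played by
$$\psi(v)\triangleq1+\int_b^\infty e^tF_0(t)\,g(h_v(t))\,dt,\qquad|v-v_0|\le\Delta.\tag{15}$$
We extend it by $\psi(v)\triangleq\psi(v_0-\Delta)$ for $v<v_0-\Delta$ and by $\psi(v)\triangleq0$ for $v>v_0+\Delta$. Let $\mu\triangleq-\psi'(v_0)$. The next lemma is the counterpart of the tangent-line bound in [11, Lem. 2].

**Lemma 4.** Let $(K,S',b)$ be admissible and $K$ sufficiently large. Then
$$\psi(v)\ge\psi(v_0)-\mu(v-v_0)+\mu L^{-3}\min\{(v-v_0)^2,1\}\tag{16}$$
for all $v\ge v_0/5$. If $\theta\le0.9$, then (16) holds for all $v\ge0$. The slope satisfies $\mu\ge K^{-C}$. Moreover, $\mu\ge K^{-o(1)}$ if $v_0\sim2L$, and $\mu v_0=(1+o(1))\theta$ if $y<\ln L$.

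*Proof:* See Appendix C. ∎

**Lemma 5.** Under the hypotheses of Lemma 4, let $\mathcal X$ have $K$ signals and set $\delta_i\triangleq\|x_i\|^2-S'/K$. Assume that $\theta\le0.9$ or that $\|x_i\|^2\ge v_0/5$ for all $i$. Then
$$U_b(\mathcal X)\le N_K(S')+\mu\sum_i\delta_i-\mu L^{-3}\sum_i\min\{\delta_i^2,1\}+e^{-K^{0.505}}.\tag{17}$$
If in addition $\sum_i\delta_i=0$, then $N(\mathcal X)\le N_K(S')$, with equality only for the regular simplex.

*Proof:* Let $\tilde{\mathcal X}$ be obtained by appending the coordinate $\sqrt{v_0/K}$ to every signal. Its energies are $v_i=v_0+\delta_i$. We have $N(\tilde{\mathcal X})=N(\mathcal X)$ and $U_b(\tilde{\mathcal X})\ge U_b(\mathcal X)$.

Modify $\tilde{\mathcal X}$ as follows. Give each signal with $v_i<v_0-\Delta$ a new coordinate of its own that raises its energy to $v_0-\Delta$. Delete each signal with $v_i>v_0+\Delta$, at a cost of at most $1$. The modified set satisfies (14) for all $t\ge b$. Substituting (14) into (10), and using $e^u\ge1+u$ and (15), we get
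$$U_b(\tilde{\mathcal X})\le N_K(S')+\int_{-\infty}^be^tF_0(t)\,dt-\sum_{i=1}^K\big(\psi(v_i)-\psi(v_0)\big).\tag{18}$$
Since $KQ(0.7q)=K^{0.51+o(1)}$,
$$\int_{-\infty}^b(1+s^2)e^tF_0(t)\,dt\le K^{C}\Phi(0.7q)^K\le e^{-K^{0.505}}.\tag{19}$$
The bound (17) follows from (16), (18), and (19).

Now let $\sum_i\delta_i=0$. We claim that the distribution function $F$ associated with $\tilde{\mathcal X}$ satisfies, for every $t$,
$$F(t)\ge F_0(t)\Big(1-C(1+s^2)\sum_i\min\{\delta_i^2,1\}\Big).\tag{20}$$
We use that $1/H(s)\le C(1+|s|)$. If some $|\delta_i|$ exceeds $\min\{1,H(s)\}$, the right-hand side of (20) is negative for a suitable $C$. Otherwise, for $|v-v_0|\le\min\{1,H(s)\}$, we have $h_v\in[H(s)/2,2H(s)]$ and $|\partial_vh_v|+|\partial_v^2h_v|\le C(1+h_v)$. By (28) in Appendix B, $|\partial_v^2g(h_v)|\le C(1+s^2)$. In the Taylor expansion of (14) the linear terms cancel, and (20) follows.

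Since $N(\mathcal X)=U_b(\tilde{\mathcal X})-\int_{-\infty}^be^tF(t)\,dt$, combining (16) with (18)–(20) yields
$$N(\mathcal X)\le N_K(S')-\big(\mu L^{-3}-Ce^{-K^{0.505}}\big)\sum_i\min\{\delta_i^2,1\}.$$
The coefficient is positive for large $K$, so equality forces equal energies. Among signal sets of equal energy, in any dimension, the regular simplex is the unique maximizer of $N$ [1, Sec. 2], [2]. ∎

We can now prove the converse. Let $\mathcal X$ be optimal. All limits below are for $S\to\infty$, uniformly in $M$. By Lemma 2, we may assume that $S/(M-1)<C_0\ln M$, so that $M\to\infty$.

Suppose first that $\theta_M(S)\le0.9$. Append a common coordinate that raises the total energy to exactly $S$, and apply Lemma 5 with $K=M$, $S'=S$, and $s_0=2q/3$. The resulting set is optimal, so it is the regular simplex. Since the simplex is centered, the appended coordinate is zero, and $\mathcal X$ is the regular simplex.

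From now on, let $\theta_M(S)>0.9$. Then $S\le(2+o(1))M\ln M$, and hence $M\ge(1-o(1))S/(2\ln S)$. For fixed $\eta>0$, the integer $K_0=\lfloor S/((2+\eta)\ln S)\rfloor$ is at most $M$ and satisfies $N_{K_0}(S)=(1-o(1))K_0$. By Section II-B,
$$N(\mathcal X)\ge(1-o(1))\frac{S}{2\ln S}.\tag{21}$$

Call a signal *on* if its energy is at least $\frac12\ln S$, and *off* otherwise. Let $\mathcal X_{\rm on}$ be the set of on signals, $K$ their number, and $S_{\rm off}$ the total energy of the off signals. Take $b=0.3\ln S$. An off signal of energy $u>0$ satisfies
$$\mathbb E\big[(e^{\ell_i}-e^b)^+\big]\le Q\Big(\frac{b-u/2}{\sqrt u}\Big)\le\exp\Big(-\frac{(\ln S)^2}{800u}\Big)\le uS^{-1/400}.$$
The last step holds because $u^{-1}e^{-A/u}$ is increasing for $u\le A$. Therefore
$$N(\mathcal X)\le U_b(\mathcal X_{\rm on})+S^{-1/400}S_{\rm off}.\tag{22}$$

As $U_b(\mathcal X_{\rm on})\le e^b+K$, the bounds (21) and (22) give $K\ge(1-o(1))S/(2\ln S)$. Also, $K\le2S/\ln S$. Thus $L\sim\ln S$ and $S/(K-1)\le(2+o(1))L$. For any reference with $v_0\sim2L$, we have $s_0\sim0.65q$, and every on signal has energy at least $v_0/5$. If moreover $\theta\le1.2$, Lemma 5 applies to $\mathcal X_{\rm on}$, with $\mu\ge2S^{-1/400}$.

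We next show that $\theta_K(S)\le1.2$. Suppose not, and choose $S'$ with $\theta_K(S')=1.1$. Lowering $\theta$ from $1.2$ to $1.1$ raises $y$ by at least $c/y$, so $v_0-S/(K-1)\ge1$. Hence $D\triangleq(S'-S)/v_0\to\infty$. Let $p\triangleq N_K(S')/K$. Since $\sum_{\rm on}\delta_i\le-Dv_0-S_{\rm off}$, the bounds (17) and (22) give
$$N(\mathcal X)\le Kp-(1.1-o(1))D.$$
Now let $K'=\lfloor S/v_0\rfloor+1$, so that $K-D-1<K'\le K$ and $S/(K'-1)\ge v_0$. By (3), $N_{K'}(S)\ge K'p\ge Kp-D-1$. This contradicts the optimality of $\mathcal X$.

We may therefore take $S'=S$. If $K=M$, the second part of Lemma 5 shows, as above, that $\mathcal X$ is the regular simplex. If $K<M$, then (17) and (22) give
$$N(\mathcal X)\le N_K(S)-\frac\mu2S_{\rm off}-\mu L^{-3}\sum_{\rm on}\min\{\delta_i^2,1\}+e^{-3\sqrt S},\tag{23}$$
where $\delta_i=\|x_i\|^2-S/K$. This proves the upper bound in (8) and the first assertion of the theorem. Since $N(\mathcal X)\ge N_K(S)$ and $\mu\ge K^{-o(1)}$, it also proves the second assertion.

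### B. Proof of the Achievability Part

Use a regular simplex with $K$ signals and total energy $S$, and place the other $M-K$ signals at the origin. The cases $K=2$ and $K=3$ are the sets of Steiner and Sun. Adding signals cannot decrease the maximum in (7), so $N(\mathcal X)\ge N_K(S)$. If $K<M$, the inequality is strict, because with positive probability all $K$ nonzero signals have $\ell_i<0$. This holds for every $S>0$.

## III. The Range of Optimality of the Regular Simplex

We now determine when the regular simplex on all $M$ signals is exactly optimal.

**Theorem 6.** For every sufficiently large $M$, there is an $E_M>0$ with the following properties.

1. For $E>0$, the regular simplex attains $\epsilon^*(M,E)$ if and only if $E\ge E_M$. For $E>E_M$, no other signal set attains it.
2. The equation $N_M(ME)=N_{M-1}(ME)$ has a unique positive solution $\hat E_M$, and $\hat E_M\le E_M\le\hat E_M+e^{-\sqrt M}$.
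3. The expansions (5) and (6) hold.

*Remark 2.* Together with Lemma 2, which covers the finitely many remaining values of $M$, Theorem 6 gives an absolute $c>0$ with the following property. For every $M\ge3$ and every $0<\epsilon\le c/\sqrt{\ln M\ln\ln M}$, the minimum average energy needed to achieve error probability $\epsilon$ is exactly the root $E$ of $N_M(ME)=M(1-\epsilon)$.

*Proof:* See Sections III-A to III-C. ∎

By Theorem 1, the proof reduces essentially to a comparison between simplices of different sizes. For this comparison, we regard $k$ in $N_k(S)$ as a real variable.

**Lemma 7.** There is a $k_0$ such that, for every $k\ge k_0$, the derivative $\partial_kN_k(S)$ has the sign of $S-S_k$ for all $S>0$. Here $S_k$ is strictly increasing in $k$, and $\theta_k(S_k)\to1$. Moreover, $\partial_S\partial_kN_k(S)\ge k^{-2}$ whenever $\frac12\le\theta_k(S)\le2$.

*Proof:* See Appendix D. ∎

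### A. Location of the Transition

Let $\Gamma(S)\triangleq N_M(S)-N_{M-1}(S)$, and define $\bar S$ by $\theta_M(\bar S)=0.9$. By Lemma 7, $\Gamma$ is negative on $(0,S_{M-1}]$ and positive on $[S_M,\infty)$, and $S_M<\bar S$. For $k\in[M-1,M]$ and $S\in[S_{M-1},\bar S]$, we have $\theta_k(S)\in[\frac12,2]$. Hence
$$\Gamma'(S)\ge M^{-2},\qquad S\in[S_{M-1},\bar S].\tag{24}$$
It follows that $\Gamma$ has a unique positive zero $\hat S=M\hat E_M$, which lies in $(S_{M-1},S_M)$.

For $S\le\hat S$, the set of Section II-B with $K=M-1$ is strictly better than the simplex. For $S\ge\bar S$, we saw in Section II-A that the simplex is the only optimal set.

Let $S\in[\hat S,\bar S]$. By Lemma 7, $N_K(S)\le N_{M-1}(S)$ for $k_0\le K<M$. The same holds for $K<k_0$, since $N_K(S)\le K$. If some optimal set is not the simplex, Theorem 1 therefore gives $\Gamma(S)\le e^{-\sqrt S}$. By (24) and $S\ge M\ln M$, this forces
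$$S\le\hat S+e^{-\sqrt M}.\tag{25}$$

### B. Existence of a Threshold

Suppose that $\mathcal X\subset\mathbb R^M$ is optimal at some $S''>\hat S$ and is not the simplex. We show that the simplex is not optimal at any $S\in[\hat S,S'')$. Let
$$d(S)\triangleq N\big(\sqrt{S/S''}\,\mathcal X\big)-N_{M-1}(S).$$
Maximum-likelihood decoding regions scale with the signals. So $N(\alpha\mathcal X)$ is a sum of $M$ integrals of the $\mathcal N(0,\alpha^{-2}\mathsf I_M)$ density over fixed sets, and a similar representation holds for $N_{M-1}$. Differentiating the density gives $|d''(S)|\le CM^3$ for $|S-S''|\le1$.

By optimality, $d(S'')\ge0$. By the second assertion of Theorem 1, increasing the energy to $S''+M^{-10}$ does not change which signals are on. It also does not increase $\theta_K$. The derivation of (23) thus applies to the scaled set, and gives $d(S''+M^{-10})\le e^{-\sqrt{S''}}$.

Taylor's theorem now yields $d'(S'')\le M^{-6}$. By (25), $d'\le2M^{-6}$ on $[\hat S,S'']$. By (24), the function
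$$d(S)-\Gamma(S)=N\big(\sqrt{S/S''}\,\mathcal X\big)-N_M(S)$$
is strictly decreasing on this interval. It is nonnegative at $S''$, and hence positive on $[\hat S,S'')$.

Let $ME_M$ be the supremum of the total energies at which some optimal set is not the simplex. Then the simplex is suboptimal below $E_M$ and uniquely optimal above it. It is optimal at $E_M$, because $N^*(M,\cdot)$ is nondecreasing and $N_M$ is continuous. Together with (25), this proves the first two parts of Theorem 6.

### C. Asymptotics of the Threshold

By Lemma 7 and (25), $\theta_M(ME_M)\to1$. Hence $\phi(y)\sim2/q$ and $y^2=\ln\ln M+O(1)$. Since $q=\sqrt{2\ln M}+o(1)$, we obtain (5). By (33) in Appendix C, the error probability of the simplex is $(1+o(1))Q(y)\sim2/(qy)$, which is (6).

## IV. Conclusion

For large signal sets, we determined the range of energies in which the strong simplex conjecture is true. Below this range, and once the total energy exceeds an absolute constant, every optimal signal set has an energy distribution with essentially two mass points. A smaller simplex then attains the minimum error probability to within $e^{-\sqrt{ME}}/M$.

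The following cases are not settled here.

- The constants in Theorems 1 and 6 are absolute, but we have not computed them. Bounded total energies are not covered by Theorem 1. For small $M$, we prove only Lemma 2.
- Below the threshold, we do not identify the exact optimizers. Just below $E_M$, a natural candidate is the simplex on $M-1$ signals together with its center.
- Our converse holds in every dimension, but our constructions need dimension $K-1$. Smaller dimensions require other ideas.

## Appendix A: Proof of Lemma 2

Let $\mathcal X$ be optimal. Set $v_0=S/(M-1)$, $D_{ij}=\|x_i-x_j\|^2$, and $\delta_{ij}=D_{ij}-2v_0$. Sums over pairs are over $i<j$. Since $\sum D_{ij}=M\sum_i\|x_i\|^2-\|\sum_ix_i\|^2$, we have $\sum\delta_{ij}\le0$. Equality holds only if $\mathcal X$ is centered and uses all the energy.

Let $\varphi_i$ be the output density given $x_i$, and let $\varphi_{(1)}\ge\varphi_{(2)}\ge\cdots$ be their pointwise ordering. Then $M-N(\mathcal X)=\int\sum_{m\ge2}\varphi_{(m)}$. Also, $\int\min\{\varphi_i,\varphi_j\}=u(D_{ij})$, where $u(D)\triangleq2Q(\sqrt D/2)$. Hence
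$$M-N(\mathcal X)=\sum u(D_{ij})-R,\qquad R\triangleq\int\sum_{m\ge3}(m-2)\varphi_{(m)},$$
and
$$0\le R\le\sum_{i<j<k}\int(\varphi_i\varphi_j\varphi_k)^{1/3}=\sum_{i<j<k}e^{-(D_{ij}+D_{ik}+D_{jk})/18}.$$
Comparison with the simplex gives $u(D_{ij})\le M-N(\mathcal X)\le M^2u(2v_0)$. Since $u(D)e^{D/8}$ is decreasing, $D_{ij}\ge2v_0-16\ln M$. Thus $R\le M^6e^{-v_0/3}$.

The function $u$ is convex and decreasing. On $[2v_0-1,2v_0+1]$, both $|u'|$ and $u''$ are at least $\kappa\triangleq cv_0^{-1/2}e^{-v_0/4}$. Let $R_0$ be the value of $R$ for the simplex. The optimality of $\mathcal X$ implies that
$$\kappa\Big|\sum\delta_{ij}\Big|+\frac\kappa2\sum\min\{\delta_{ij}^2,1\}\le R-R_0.\tag{26}$$
For $C_0$ large, we have $R<\kappa/2$, so $\|\delta\|^2\triangleq\sum\delta_{ij}^2<1$.

For $\vartheta\in[0,1]$, let $\mathsf G_\vartheta$ be the symmetric matrix with diagonal entries $v_0$ and off-diagonal entries $-\vartheta\delta_{ij}/2$. Its eigenvalues lie in $[v_0-1,v_0+1]$. It is the Gram matrix of a signal set with squared distances $2v_0+\vartheta\delta_{ij}$. For this set, $R$ equals $R(\vartheta)=\mathbb E[\Psi(X)]$ with $X\sim\mathcal N(0,\mathsf G_\vartheta)$, where $\Psi$ does not depend on $\vartheta$ and
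$$0\le\Psi(x)\le\sum_{i<j<k}e^{(x_i+x_j+x_k)/3-v_0/2}.$$

For $m=1,2$, the $m$th derivative in $\vartheta$ of the density of $X$ is bounded by $C\|\delta\|^m(M+\|x\|^2)^m$ times the density. Each exponential above has mean at most $Ce^{-v_0/3}$. Tilting by it shifts $X$ by a vector of norm at most $v_0+1$. Therefore, for $C_0$ large,
$$|R^{(m)}(\vartheta)|\le CM^5v_0^4e^{-v_0/3}\|\delta\|^m\le\tfrac\kappa2\|\delta\|^m.$$
This bound holds for every $\delta$ with $\|\delta\|<1$. By symmetry, $R'(0)$ is a multiple of $\sum\delta_{ij}$. Hence
$$R-R_0\le\frac\kappa2\Big|\sum\delta_{ij}\Big|+\frac\kappa4\|\delta\|^2.\tag{27}$$
Together, (26) and (27) force $\delta=0$. So $\mathcal X$ is the regular simplex.

## Appendix B: Proof of Lemma 3

We first record some properties of $g$. We have $r'=-rH$ and $H'=1-rH\in(0,1)$. For $h=H(s)$, it follows that $g'(h)=r(s)$ and $g''(h)=1-1/H'(s)$.

As $s\to-\infty$, the usual expansion of Mills' ratio gives $r\sim|s|$, $H\sim1/|s|$, and $H'\sim s^{-2}$. As $s\to\infty$, we have $r(s)=\phi(h)(1+O(h\phi(h)))$. Thus $g$ increases from $-\infty$ to $0$, and
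$$|g^{(m)}(h)|\le Ch^{-m},\qquad h>0,\ m=1,2,\tag{28}$$
$$|(g+Q)^{(m)}(h)|\le Ch^2\phi(h)^2,\qquad h\ge1,\ m=0,1,2.\tag{29}$$

We use the following product inequality. It is proved in [1, Sec. 4], where it is also identified as a special case of a theorem of Milman, Nakamura, and Tsuji.

*Let $\xi$ be a centered Gaussian vector with unit variances. Let $f_i\ge0$ be bounded log-concave functions with $\mathbb E[f_i(\xi_i)]>0$ and $\mathbb E[\xi_if_i(\xi_i)]=0$. Then $\mathbb E\big[\prod_if_i(\xi_i)\big]\ge\prod_i\mathbb E[f_i(\xi_i)]$.*

What follows is the tilting argument of [1], carried out for unequal thresholds. By continuity, we may assume that $\mathsf G$ is nonsingular. Let $\xi_i=X_i/\sqrt{\mathsf G_{ii}}$, with correlation matrix $\mathsf R$, and let $\alpha_i=a_i/\sqrt{\mathsf G_{ii}}$. The function
$$\Omega(h)\triangleq\sum_ig(h_i)-\tfrac12(h-\alpha)^{\mathsf T}\mathsf R^{-1}(h-\alpha)$$
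attains its maximum over the open positive orthant at some point $h^*$. Write $h_i^*=H(s_i)$ and $w_i=r(s_i)$. Stationarity gives $h^*-\alpha=\mathsf Rw$.

Take $f_i(x)=e^{w_ix}$ for $x\le h_i^*$, and $f_i(x)=0$ otherwise. Completing the square gives $\mathbb E[\xi_if_i(\xi_i)]=0$, $\mathbb E[f_i(\xi_i)]=e^{g(h_i^*)}$, and
$$\mathbb E\Big[\prod_if_i(\xi_i)\Big]=e^{w^{\mathsf T}\mathsf Rw/2}\,\mathbb P[\xi_i\le\alpha_i\ \forall i].$$
Hence $\ln\mathbb P[X_i\le a_i\ \forall i]\ge\Omega(h^*)\ge\Omega(h)$ for every $h$.

Choose $h_i=(a_i+\nu)/\sqrt{\mathsf G_{ii}}$. The quadratic term then equals $\frac12\nu^2\mathbf 1^{\mathsf T}\mathsf G^{-1}\mathbf 1$. Applying $\mathsf G\succeq\tau\mathbf 1\mathbf 1^{\mathsf T}$ to the vector $\mathsf G^{-1}\mathbf 1$ shows that $\mathbf 1^{\mathsf T}\mathsf G^{-1}\mathbf 1\le1/\tau$. This proves (12).

## Appendix C: Proof of Lemma 4

Since $\theta\le1.2$, we have $y\to\infty$. Write $\delta=v-v_0$, $\bar y=\min\{y,q\}$, $\eta=L^{-1/4}$, and $z=s-\sigma/2=t/\sigma$. Let $c_v(t)=t/\sqrt v+\sqrt v/2$. For a standard Gaussian $\xi$, define
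$$B(t,v)\triangleq\mathbb E\big[\min\{e^{\sqrt v\xi-v/2},e^t\}\big]=\Phi(c_v-\sqrt v)+e^tQ(c_v).$$
Differentiation gives
$$\Lambda(t,v)\triangleq-\partial_vB=\frac{\phi(c_v-\sqrt v)}{2\sqrt v},\qquad\partial_v\ln\Lambda=\frac{t^2}{2v^2}-\frac18-\frac1{2v}.\tag{30}$$

Let $\Xi$ be the maximum of $K$ independent standard Gaussians. Set $T=\sigma\max\{\Xi,s_0\}-v_0/2$ and $\mathcal A=\{\Xi\le q+y/2\}$. Since $\int e^tQ(c_v)\,dt=1$, we have
$$\mathbb E[B(T,v)]=1-\int_b^\infty e^tF_0(t)Q(c_v)\,dt.$$
So, for $|\delta|\le\Delta$, we can write $\psi=\psi_0+\psi_1+\psi_2$, where
$$\psi_0(v)=\mathbb E[B(T,v);\mathcal A],\qquad\psi_1(v)=\mathbb E[B(T,v);\mathcal A^c],$$
$$\psi_2(v)=\int_b^\infty e^tF_0(t)\big(g(h_v)+Q(c_v)\big)dt.$$
Let $\lambda\triangleq-\psi_0'(v_0)$.

*1) A lower bound on $\lambda$.* Let $W\triangleq Ke^{-(v_0+q^2)/4}$ and
$$w(s)\triangleq K\phi(s)\phi(s-\sigma)\Phi(s)^{K-1}=\frac W{2\pi}e^{q^2/4-z^2}\Phi(s)^{K-1}.$$
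By (30), $2\sigma\lambda\ge\int_{s_0}^{q+y/2}w(s)\,ds$. Restrict the integral to the interval of length $1/q$ that starts at $\max\{q,\sigma/2\}$. There $\Phi(s)^{K-1}\ge1/e$ and $z^2\le(q^2-q\bar y)/4+2$. Hence
$$\lambda\ge cL^{-1}We^{q\bar y/4}.\tag{31}$$
In particular, $\lambda\ge K^{-C}$, and $\lambda\ge K^{-o(1)}$ if $v_0\sim2L$.

*2) The terms $\psi_1$ and $\psi_2$ are negligible.* We show that
$$|\psi_i^{(m)}(v)|\le\lambda L^{-5},\qquad i=1,2,\quad m=0,1,2,\quad|\delta|\le\Delta.\tag{32}$$
By (30),
$$\frac{\Lambda(t,v)}{\Lambda(t,v_0)}=\sqrt{\frac{v_0}v}\exp\Big(\frac{\delta(z^2-v_0/4)}{2v}-\frac{\delta^2}{8v}\Big).$$
On $\mathcal A^c$ we have $z>q/2$ and $|z^2-v_0/4|\le z^2-q^2/4+Cq\bar y$. Also, $|\delta|/(2v)\le\eta$ and $|\partial_v\ln\Lambda|\le C(1+z^2)$. By (31),
$$|\psi_1'|+|\psi_1''|\le CWe^{C\eta q\bar y}\int_{q/2}^\infty(1+z^2)e^{-(1-\eta)(z^2-q^2/4)}dz\le\lambda e^{-q/5}.$$
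For $0\le s\le\sigma$, we have $B(t,v_0)=Q(\sigma-s)+e^tQ(s)\le3\phi(s-\sigma)$. Moreover, $B\le1$ and $\mathbb P[\Xi>\sigma]\le Ke^{-v_0/2}\le W$. Thus $\psi_1(v_0)\le CW$, and (32) follows for $i=1$. The same bound on $B$ gives $\psi_0(v_0)\le6\sigma\lambda$.

For $s\ge s_0$, we have $c_v=(\sigma s+\delta/2)/\sqrt v=s(1+O(\eta))$ and $h_v-c_v=\sigma r(s)/\sqrt v$. The first two derivatives in $v$ of $c_v$ are $O(s)$. The difference $h_v-c_v$ and its first two derivatives are $O(\phi(s))$. Write
$$g(h_v)+Q(c_v)=(g+Q)(h_v)+\int_0^{h_v-c_v}\phi(c_v+u)\,du.$$
By (29), this expression and its first two derivatives in $v$ are at most $Ce^{C\eta s^2}\phi(s)^2$ in absolute value. Since $e^t\phi(s)=\phi(s-\sigma)$,
$$|\psi_2^{(m)}|\le\frac{C\sigma}K\int_{s_0}^\infty e^{C\eta s^2}w(s)\,ds.$$
The range $s\le q+y/2$ contributes at most $K^{o(1)}\lambda$ to the integral. The remaining range contributes at most $K^{o(1)}W$, because $s^2\le2z^2+v_0/2$. By (31), $|\psi_2^{(m)}|\le K^{-1+o(1)}\lambda$, which completes the proof of (32).

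Consequently, $\mu=(1+o(1))\lambda$ and $\psi(v_0)\le7\sigma\lambda$.

*3) Energies near or above $v_0$.* On $\mathcal A$ we have $2|T|\le v_*\triangleq v_0-\sigma\bar y$, where we used $s_0\ge q/2$. By (30),
$$\psi_0''(v)\ge\frac{v-v_*}{8v}\,|\psi_0'(v)|,\qquad v\ge v_*.$$
For $|\delta|\le1$, we have $|\partial_v\ln\Lambda|\le1$ on $\mathcal A$, and hence $\psi_0''\ge c\lambda L^{-1/2}$. Let $v_1\triangleq\max\{v_*,v_0-\Delta\}$. For $v\in[v_1,v_0+\Delta]$, Taylor's formula gives
$$\psi_0(v)-\psi_0(v_0)+\lambda\delta\ge c\lambda L^{-1/2}\min\{\delta^2,|\delta|\}\ge c\lambda L^{-5/4}\delta^2.$$
By (32), the corresponding Taylor remainder of $\psi$ differs from this one by at most $\lambda L^{-5}\delta^2$. This proves (16) on $[v_1,v_0+\Delta]$. For $v>v_0+\Delta$, (16) holds because $\mu\delta-\psi(v_0)\ge\mu(\Delta-8\sigma)\ge\mu$.

*4) Energies below $v_1$.* We need a concentration estimate. For $u\ge0$, we have $KQ(q+u)\le e^{-qu}$, and for $0\le u\le q$, we have $KQ(q-u)\ge e^{(q-u)u}$. Hence
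$$\mathbb P\big[|\Xi-q|>q^{-1/2}\big]\le2e^{-\sqrt q}.\tag{33}$$
The same estimate holds if $\Xi$ has distribution function $\Phi^{K-1}$, for real $K$.

By (32), it suffices to prove that
$$\psi_0(\max\{v,v_0-\Delta\})\ge\mu(v_0-v)+8\sigma\lambda.\tag{34}$$
Since $\psi_0$ is decreasing, the left-hand side is at least $\psi_0(v_1)$.

Suppose that $y\ge\ln L$. Integrating the differential inequality of Step 3, we obtain, for $u\in[v_1,v_1+1]$,
$$\ln\frac{|\psi_0'(u)|}{\lambda}\ge\frac{(v_0-v_1)^2-1}{16v_0}\ge c(\ln L)^2.$$
Since $\psi_0\ge0$, it follows that $\psi_0(v_1)\ge\lambda L^2$. The right-hand side of (34) is $O(\lambda L)$, so (34) holds.

Suppose that $y<\ln L$. Then $\sigma\sim q$ and $v_1=v_*=v_0-\sigma y$. By (33), $\lambda=(1+o(1))\phi(y)/(2q)$, so that $\mu v_0=(1+o(1))\theta$. Also by (33),
$$\psi_0(v)\ge(1-o(1))\,\Phi\Big(\frac{(v_0-v)/2-\sigma y-\sigma q^{-1/2}}{\sqrt v}\Big).$$
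This gives $\psi_0(v_*)\ge e^{-y^2/7}$ and $\psi_0(v_0-\Delta)\ge1-o(1)$.

For $v\in[v_0-\Delta,v_*]$, the right-hand side of (34) is $O(q^{1/2}e^{-y^2/2})$. This is $o(e^{-y^2/7})$, because $\theta\le1.2$ implies $e^{-y^2/2}=O(1/q)$.

For $v<v_0-\Delta$, the right-hand side of (34) equals $\theta(1-v/v_0)+o(1)$. This is at most $0.96+o(1)$ if $v\ge v_0/5$ or $\theta\le0.9$. Thus (34) holds in both ranges, and the proof is complete.

## Appendix D: Proof of Lemma 7

Write $\partial_kN_k(S)=J(k,\sigma)$, where $\sigma=\sqrt{S/(k-1)}$. We have $N_k(S)=e^{-\sigma^2/2}\int e^{\sigma s}\,d\Phi(s)^k$ and $\partial_k\sigma=-\sigma/(2(k-1))$. Differentiating and integrating by parts, we obtain
$$J(k,\sigma)=\frac\sigma2e^{-\sigma^2/2}\int e^{\sigma s}\Phi(s)^kr(s)^2\big(\beta(s)-k\big)ds,\tag{35}$$
where $\beta\triangleq-2(\ln\Phi)/r^2$.

The function $\beta$ is strictly increasing. Indeed, $\beta'=2Hj/r^2$ with $j\triangleq-2\ln\Phi-r/H$. We have $j(\infty)=0$ and $j'=-r''/H^2$. Since $r''>0$ [13], we conclude that $j>0$.

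Hence the integrand in (35) changes sign at most once, from negative to positive. If it does so at $s_k$, then $e^{-\sigma s_k}$ times the integral is strictly increasing in $\sigma$. So $J(k,\cdot)$ has at most one positive zero $\sigma_k$. If this zero exists, $J$ has the sign of $\sigma-\sigma_k$.

Let $\Xi$ now have distribution function $\Phi^{k-1}$, and let $\rho\triangleq-(\ln\Phi)/r$. Then $0\le\rho(s)\le C(1+\max\{-s,0\})$. Differentiating $N_k(S)=k\,\mathbb E[\Phi(\sigma-\Xi)]$ gives a second formula,
$$J(k,\sigma)=\mathbb E[\Phi(\sigma-\Xi)]-\frac k{k-1}\mathbb E\Big[\phi(\sigma-\Xi)\Big(\frac\sigma2+\rho(\Xi)\Big)\Big].\tag{36}$$
By (33), uniformly over $\frac12\le\theta\le2$,
$$J=1-\theta+o(1),\qquad\partial_\sigma J=(1+o(1))\,\theta y.$$

In this range, the random variables inside the expectations in (36) have bounded second moments. The derivative in $k$ of the log-density of $\Xi$ is $(k-1)^{-1}+\ln\Phi(\Xi)$, whose second moment is $(k-1)^{-2}$. By the Cauchy–Schwarz inequality, the derivative of $J$ in $k$ at fixed $\sigma$ is $O(1/k)$.

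Thus $\sigma_k$ exists for large $k$, and $\theta\to1$ at $\sigma_k$. By the implicit function theorem, $d\sigma_k/dk=O(1/k)$. So $S_k\triangleq(k-1)\sigma_k^2$ has derivative $\sigma_k^2+O(\sigma_k)>0$. Finally, for $\frac12\le\theta\le2$ and large $k$,
$$\partial_S\partial_kN_k(S)=\frac{\partial_\sigma J}{2\sigma(k-1)}\ge k^{-2}.$$
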